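# Backscattering and Fixed-Angle Inverse Scattering for the Klein-Gordon Equation with a Charged Target

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a spin-0 relativistic particle scattered in three dimensions by a target of known non-zero charge. Outside a ball the electric potential is $Z/|x|$; inside, the potentials are smooth and otherwise arbitrary. For $0<|Z|<1/2$, and for all but countably many other values of $Z$, we prove global uniqueness in the two classical formally determined inverse problems. The backscattering amplitude on any energy interval determines the electric potential and a scalar potential, and so does the amplitude for one incident direction. Two non-collinear incident directions also determine an unknown magnetic field. We assume no smallness, symmetry or genericity of the unknown potentials. The results also hold for the Schrödinger equation with a known Coulomb plus inverse-square tail. The main step is that the energy dependence of the amplitude at a single pair of directions determines the individual terms of its symmetrized double partial wave expansion.

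## 1 Introduction

We study a relativistic particle that interacts with a bounded target of non-zero total charge. The target consists of an electric potential, a scalar potential, a magnetic field and, possibly, shielded magnets. Our aim is to determine it from few measurements: either one beam, or a detector that stays next to a moving source. In both cases only a bounded range of energies is used.

Ballesteros and Weder [1] recovered the electromagnetic field and Aharonov-Bohm fluxes from the high-momenta limit of the Klein-Gordon scattering operator, by the time-dependent method of [5]. Their reconstruction of the field uses arbitrarily large energies and a continuum of beams, each observed in many directions. The full amplitude depends on five variables and the potentials on three. It is an old question whether the three-variable restrictions given by *backscattering* and by *fixed-angle scattering* suffice.

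For compactly supported Schrödinger potentials in three dimensions both problems are open. Generic local uniqueness is due to Eskin and Ralston [6] and Stefanov [17]. Uniqueness when the difference of the potentials is controlled or almost symmetric is due to Rakesh and Uhlmann [13] and Rakesh and Salo [12]. Two opposite incident directions determine the potential [11], and six suffice when there is a magnetic field [9].

We find that both problems have a positive answer for a charged target, for a relativistic reason. The square of the Coulomb potential changes the index $l+\frac12$ of the $l$-th partial wave to $((l+\frac12)^2-Z^2)^{1/2}$. These numbers are distinct modulo the integers. As a result, each partial wave has its own singularity at the threshold of the continuous spectrum, and the partial waves can be told apart through their dependence on the energy.

Our results are stated in Section 2.2. Theorem 2.3 separates the partial waves and is the core of the paper. Its proof shows more: the data determine what would be measured if the Coulomb tail were replaced by mirrors acting separately on each angular momentum. Theorem 2.4 gives uniqueness for backscattering. There we choose mirrors that perform a Wiener-Hopf factorization of the high-momenta limit, which is what allows large electric potentials. Theorem 2.5 and Corollary 2.6 concern fixed-angle scattering. Theorem 2.7 concerns targets with shielded magnets.

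The tail must be exact and known. We do not settle the neutral case, and we give no stability estimate.

Several ideas have antecedents. Isolating the Coulomb energy dependence in Gamma factors is the basis of quantum defect theory [15]. Proving independence through Stokes phenomena goes back to Écalle [4], and Lemma 3.4 is close in spirit to the strong analytic transcendence of [14]. Triangular factorizations of the scattering matrix appear in [7], and we use Weinstein's averaging method [19].

Section 2 contains the model and the results, and Section 3 the proofs. Sections 3.2–3.4 separate the partial waves. Section 3.5 states the high-momenta estimates, which are applied in Sections 3.6 and 3.7 and proved in Section 3.8.

## 2 Description of the Model and Main Results

### 2.1 Description of the Model

#### 2.1.1 The Target

The stationary Klein-Gordon equation with mass $m>0$ and energy $E$ is
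$$P(E)u:=\big[(-i\nabla-A)^2+m^2+V-(E-A_0)^2\big]u=0\ \text{ in }\Lambda:=\mathbb R^3\setminus K,\qquad u|_{\partial K}=0. \tag{2.1}$$
We write $r=|x|$, $B=\operatorname{curl}A$ and $k=(E^2-m^2)^{1/2}$. The unit of length is chosen so that the target lies in the unit ball.

**ASSUMPTION 2.1.** The magnet $K\subset\{r<1\}$ is the closure of a smooth open set, possibly empty, and $\Lambda$ is connected. The potentials $A_0,A,V$ are real and smooth in $\overline\Lambda$. For $r\ge1$,
$$A=0,\qquad A_0=\frac Zr,\qquad V=\frac{2Z_1}r+\frac{Z_2}{r^2}.$$

We call $(K,A_0,A,V)$ a *target* and $(Z,Z_1,Z_2)$ its *tail*. The main case is $Z_1=Z_2=0$. The other two constants are included because, for $A_0=0$, (2.1) is the Schrödinger equation at energy $k^2$.

Set $\kappa=Z^2-Z_2$ and $\lambda_l=((l+\frac12)^2-\kappa)^{1/2}$ for $l\geq0$.

**ASSUMPTION 2.2.** We have $Zm+Z_1\neq0$. Moreover, $\lambda_l+\lambda_{l'}\notin\mathbb Z$ for all $l,l'$, and $\lambda_l-\lambda_{l'}\notin\mathbb Z$ for $l\ne l'$.

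The conditions on the $\lambda_l$ exclude countably many $\kappa$. They hold if $-3/4<\kappa<1/4$ and $\kappa\ne0$, because then $\lambda_l-l-\frac12$ is strictly monotone, of constant sign, and of modulus less than $\frac12$. In particular, every pure Coulomb tail with $0<|Z|<1/2$ is allowed.

#### 2.1.2 The Scattering Matrix

Let $\Pi_l$ be the projection of $L^2(\mathbb S^2)$ onto the space $H_l$ of spherical harmonics of degree $l$. For an operator $T$, let $T_{ll'}(\theta,\omega)$ be the kernel of $\Pi_lT\Pi_{l'}$. Put $(Jg)(\theta)=g(-\theta)$.

If $u$ solves (2.1) and $y=ru$, then for $r\ge1$ the partial waves $y_l=\Pi_ly$ satisfy
$$y_l''+\Big(k^2-\frac{2(ZE+Z_1)}r-\frac{\lambda_l^2-1/4}{r^2}\Big)y_l=0. \tag{2.2}$$
For $E>m$ put $\eta=(ZE+Z_1)/k$. Let $u_l^\pm$ be the solutions of (2.2) asymptotic to $e^{\pm i(kr-\eta\log2kr)}$. By the standard Rellich-Fredholm argument, for every finite sum $g$ of spherical harmonics there is a unique solution of (2.1) of the form
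$$y_l=u_l^+\,\Pi_lS(E)g-u_l^-\,\Pi_lJg,\qquad r\ge1. \tag{2.3}$$
This defines the unitary scattering matrix $S(E)$. The amplitude $a(\theta,\omega;E)$ is $2\pi/(ik)$ times the kernel of $S(E)$ at $\theta\ne\omega$. Here $\omega$ is the incident direction.

### 2.2 Main Results

We consider two targets, labelled $j=1,2$, that have the same tail and satisfy Assumptions 2.1 and 2.2. We fix a non-empty open interval $I\subset(m,\infty)$ and a non-empty open set $\mathcal U\subset\mathbb S^2$. Both may be arbitrarily small.

#### 2.2.1 Separation of the Partial Waves

**THEOREM 2.3.** *Fix $\theta\ne\omega$, and suppose that $a_1(\theta,\omega;E)=a_2(\theta,\omega;E)$ for $E\in I$. Then, for all $l,l'$ and all $E>m$,*
$$[S_1(E)-S_2(E)]_{ll'}(\theta,\omega)+[S_1(E)-S_2(E)]_{l'l}(\theta,\omega)=0 .$$

#### 2.2.2 Backscattering

**THEOREM 2.4.** *Let $K_1=K_2=\emptyset$ and $B^{(1)}=B^{(2)}$ (for example, both zero). Suppose that*
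$$a_1(-\omega,\omega;E)=a_2(-\omega,\omega;E),\qquad\omega\in\mathcal U,\ E\in I .$$
*Then $A_0^{(1)}=A_0^{(2)}$ and $V^{(1)}=V^{(2)}$.*

Some hypothesis on $B$ is natural, since by reciprocity $A$ and $-A$ give the same backscattering amplitude.

#### 2.2.3 Fixed-Angle Scattering

**THEOREM 2.5.** *Let $K_1=K_2=\emptyset$, and suppose that, for one $\omega$,*
$$a_1(\theta,\omega;E)=a_2(\theta,\omega;E),\qquad\theta\in\mathcal U\setminus\{\omega\},\ E\in I. \tag{2.4}$$
*Then $A_0^{(1)}=A_0^{(2)}$ and $(B^{(1)}-B^{(2)})(x)\cdot(\omega\times x)=0$ for all $x$. If $B^{(1)}=B^{(2)}$, then also $V^{(1)}=V^{(2)}$. If (2.4) holds for two non-collinear directions $\omega$, then the targets have the same $A_0$, $B$ and $V$.*

Two directions are needed for $B$. If $A$ is azimuthal and the target is invariant under rotations about $\mathbb R\omega$, then the solution with incident direction $\omega$ is unchanged when $A$ is replaced by $-A$.

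**COROLLARY 2.6.** *Let $K_j=\emptyset$ and $A^{(j)}=0$, and let both targets be invariant under rotations about $\mathbb R\omega$. If $a_1(-\omega,\omega;E)=a_2(-\omega,\omega;E)$ for this single $\omega$ and all $E\in I$, then the targets coincide.*

#### 2.2.4 Shielded Magnets

Let $e\in\mathbb S^2$, and let $x_0\in(-1,1)$ not be a zero of any associated Legendre function $P_l^n$, $0\le n\le l$. Every transcendental $x_0$ qualifies. Turning the target about the axis $e$ in a fixed beam produces incident directions on the circle $\{\omega\cdot e=x_0\}$.

**THEOREM 2.7.** *Let the magnets, fields and fluxes be arbitrary. If (2.4) holds for all $\omega$ in an arc of this circle, then $S_1(E)=S_2(E)$ for all $E>m$. Moreover, the two targets have the same Cauchy data on $\{r=1\}$ at every real energy.*

Thus these data contain all the information on the magnets and their Aharonov-Bohm fluxes that is present in the full scattering matrix.

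## 3 The Proofs

### 3.1 General Notation

We identify a sequence $s=(s_l)$ with the *multiplier* $\sum s_l\Pi_l$. Thus $J=((-1)^l)$, and we put $L=(l+\frac12)$ and $\lambda=(\lambda_l)$. The space of null sequences is $c_0$. Inner products are linear in the second entry, and $W(f,g)=fg'-f'g$.

Two operators $T_1,T_2$ *agree at* $(\theta,\theta')$ if
$$[T_1-T_2]_{ll'}(\theta,\theta')+[T_1-T_2]_{l'l}(\theta,\theta')=0\quad\text{for all }l,l' .$$

The *truncated target* is obtained by multiplying $A_0$ and $V$ by a fixed smooth radial function equal to $1$ for $r\le2$ and to $0$ for $r\ge3$. Its scattering matrix $\tilde S(E)$ is defined by (2.3), using its own radial solutions $u_l^\pm\sim e^{\pm ikr}$.

For both the original and the truncated target, $W(u_l^+,u_l^-)=-2ik$. We also have the usual asymptotics $u_l^+(r)/u_l^+(1)=r^{-l}(1+o(1))$ as $l\to\infty$. They hold locally uniformly in $r\ge1$ and may be differentiated.

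### 3.2 The Scattering Matrix

Since $2\lambda_l\notin\mathbb Z$, equation (2.2) has Frobenius solutions
$$\phi_l^\pm=r^{1/2\pm\lambda_l}\sum_{n\ge0}e_nr^n,\qquad e_0=1,\qquad n(n\pm2\lambda_l)e_n=2(ZE+Z_1)e_{n-1}-k^2e_{n-2}.$$
They are entire in $E$, and $W(\phi_l^-,\phi_l^+)=2\lambda_l$.

For large $l$ we have $|2\lambda_l-2l-1|\asymp1/l$. Hence $|n(n\pm2\lambda_l)|\ge l$, except at $n=2l+1$, where it is bounded below by a positive constant. It follows that $|e_n|\le(C/l)^{\lceil n/2\rceil}$, with one extra factor $Cl$ when $n>2l$. Therefore, locally uniformly in $E$,
$$\phi_l^\pm(1)=1+O(1/l),\qquad(\phi_l^\pm)'(1)=\pm l+O(1). \tag{3.1}$$

Let $u$ be an $H^1$ solution of (2.1) in $\Lambda\cap\{r<1\}$. We write the Cauchy data of $y_l$ at $r=1$ as those of $\phi_l^+\alpha_l+\phi_l^-\beta_l$, with $\alpha_l,\beta_l\in H_l$.

**LEMMA 3.1.** *For $E$ in a connected complex neighborhood $\mathcal O$ of $\mathbb R$, these solutions are parametrized by $\xi=L^{-1}(y'+iy)|_{r=1}\in H^{1/2}(\mathbb S^2)$. We have $\alpha=\mathsf C_+(E)\xi$ and $\beta=\mathsf C_-(E)\xi$, where $\mathsf C_+-1$ and $\mathsf C_-$ are holomorphic families of compact operators on $H^{1/2}(\mathbb S^2)$.*

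*Proof:* For real $E$, Green's formula gives $\operatorname{Im}\langle y,y'\rangle=0$. So $\xi=0$ forces the Cauchy data to vanish, and $u=0$ by unique continuation. The impedance problem is Fredholm of index zero. It is therefore holomorphically solvable near $\mathbb R$.

The map $y'+iy\mapsto y$ is pseudodifferential, with the principal symbol of $L^{-1}$. Thus $y-\xi$ and $L^{-1}y'-\xi$ depend compactly on $\xi$. Now apply (3.1) to $2\lambda_l\alpha_l=W(\phi_l^-,y_l)$ and $2\lambda_l\beta_l=W(y_l,\phi_l^+)$. $\Box$

For $t\in c_0$ we define, whenever the inverse exists,
$$M(E,t)=\mathsf C_-(E)\big(\mathsf C_+(E)-t\,\mathsf C_-(E)\big)^{-1}(2\lambda)^{-1}.$$
This operator maps $2\lambda(\alpha-t\beta)=W(\phi^-+t\phi^+,y)$ to $\beta$.

**LEMMA 3.2.** *Let $E>m$, and let $Y=S(E)J$ or $Y=\tilde S(E)J$, with the corresponding $u_l^\pm$. Let $s$ be finitely supported, with $1-sY$ invertible. Suppose that, near $r=1$,*
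$$u_l^+-s_lu_l^-=c_l(\phi_l^-+t_l\phi_l^+),\qquad c_l\ne0. \tag{3.2}$$
*Then $t\in c_0$, $M(E,t)$ is defined, and, block by block,*
$$Y(1-sY)^{-1}=2ik\,c^{-1}M(E,t)\,c^{-1}+c', \tag{3.3}$$
*where the multiplier $c'$ depends on the target only through its tail.*

*Proof:* By (3.1) and the asymptotics of $u_l^+$, we have $t_l\to0$.

An element of the kernel of $\mathsf C_+-t\mathsf C_-$ extends to a global solution with $y=(u^+-su^-)v$ for $r\geq1$. By (2.3), $v=Ysv$. Hence $(1-sY)sv=0$, so $sv=0$ and $v=0$. By Lemma 3.1, $\mathsf C_+-t\mathsf C_-$ is invertible.

The solutions (2.3) can be written as
$$y=(u^+-su^-)\,Y(1-sY)^{-1}g-u^-g .$$
For these, $W(\phi^-+t\phi^+,y)=2ik\,c^{-1}g$. Comparing the coefficients of $\phi^-$ gives (3.3). $\Box$

For the original target put $\zeta=i\eta$. Then $u_l^+=e^{\pi\eta/2}W_{-\zeta,\lambda_l}(-2ikr)$, a Whittaker function. The connection formula [10, 13.14.33] gives (3.2) with $s=0$ and
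$$t_l=\frac{\Gamma(-2\lambda_l)\,\Gamma(\frac12+\lambda_l+\zeta)}{\Gamma(2\lambda_l)\,\Gamma(\frac12-\lambda_l+\zeta)}(-2ik)^{2\lambda_l},\qquad
b_l:=\frac{\Gamma(\frac12+\lambda_l+\zeta)}{\Gamma(2\lambda_l)\,\Gamma(\frac12+\zeta)}(-2ik)^{\lambda_l}, \tag{3.4}$$
where $c_l^{-1}$ equals $b_l$ times a non-zero factor independent of $l$. Consequently,
$$(a_1-a_2)(\theta,\omega;E)=C(E)\sum_{l,l'}b_lb_{l'}\,[M_1(E,t)-M_2(E,t)]_{ll'}(\theta,-\omega), \tag{3.5}$$
with $C(E)$ analytic and non-zero.

By Stirling's formula, $|b_l|+|t_l|\le C^{l+1}/l!$, locally uniformly in a complex neighborhood of $(m,\infty)$. So $a_1-a_2$ is real analytic on $\mathbb S^2\times\mathbb S^2\times(m,\infty)$. In all the theorems we may therefore take $I=(m,\infty)$ and $\mathcal U=\mathbb S^2$.

### 3.3 Independence of the Gamma Factors

We have $\zeta^{-2}=-(E^2-m^2)/(ZE+Z_1)^2$ and $Zm+Z_1\ne0$. Hence, near $E=m$, the energy is a holomorphic function of $\zeta^{-2}$. We denote it by $E(\zeta)=E(-\zeta)$.

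Fix a small disc $\mathcal D$ centered at $m$. Let
$$\Sigma=\{\operatorname{Re}\zeta\ge0,\ |\zeta|\ge\zeta_0\},$$
with $\zeta_0$ so large that $E(\Sigma)\subset\mathcal D$. The energies slightly above $m$ correspond to one of the two imaginary rays in $\partial\Sigma$.

**LEMMA 3.3.** *Let $f$ be bounded and continuous on $\Sigma$ (or on $-\Sigma$) and holomorphic in its interior. If $f=O(e^{-c|\zeta|})$ on one of the imaginary rays, with $c>0$, then $f=0$.*

*Proof:* The map $\zeta\mapsto\zeta-\zeta_0^2/\zeta$ turns $f$ into a bounded holomorphic function in a half-plane. Its logarithmic integral on the boundary is $-\infty$. Such a function vanishes [8]. $\Box$

Define
$$x_\mu(\zeta)=\frac{\Gamma(\frac12+\zeta+\mu)}{\Gamma(\frac12+\zeta)\,\zeta^\mu},\qquad p_l(\zeta)=x_{\lambda_l}(\zeta),\qquad q_l(\zeta)=\frac1{x_{-\lambda_l}(\zeta)} .$$
As $\zeta\to\infty$ in $\Sigma$ we have $x_\mu\to1$, uniformly for bounded $\mu$. The numbers $\mu_l=\lambda_l-l$ are bounded, and
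$$p_l=x_{\mu_l}\prod_{n=0}^{l-1}\Big(1+\frac{\mu_l+n+\frac12}\zeta\Big),\qquad q_l=\frac1{x_{-\mu_l}}\prod_{n=0}^{l-1}\Big(1-\frac{\mu_l+n+\frac12}\zeta\Big).$$
So $|p_l|,|q_l|\le2(l+1)!$ on $\Sigma$, if $\zeta_0$ is large.

Let $\mathcal X$ be the Banach space of pairs of sequences with norm
$$\|(p,q)\|=\sum_l\frac{|p_l|+|q_l|}{2^l(l+1)!}.$$
Then $\gamma(\zeta)=(p(\zeta),q(\zeta))$ is a bounded continuous map $\Sigma\to\mathcal X$, holomorphic in the interior. Let $\mathcal A$ be the space of holomorphic functions on $\mathcal D\times\mathcal X$ that are bounded on bounded sets.

**LEMMA 3.4.** *If $\Psi\in\mathcal A$ and $\Psi(E(\zeta),\gamma(\zeta))=0$ on $\Sigma$, then $\Psi=0$.*

*Proof:* Let $\mathcal I\subset\mathcal A$ be the space of functions that satisfy the hypothesis.

*Step 1: a second curve.* Put $\tau_l=e^{2\pi i\lambda_l}$. For small $w\in\mathbb C$, let $\Theta(w)$ be the bounded diagonal operator on $\mathcal X$ given by
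$$p_l\mapsto\frac{1+\tau_lw}{1+w}\,p_l,\qquad q_l\mapsto\frac{1+w}{1+\tau_l^{-1}w}\,q_l .$$
On the upper imaginary ray put $w=e^{2\pi i\zeta}=e^{-2\pi|\zeta|}$. Euler's reflection formula gives
$$x_\mu(\zeta)\,x_{-\mu}(-\zeta)=e^{-i\pi\mu}\frac{\cos\pi\zeta}{\cos\pi(\zeta+\mu)}=\frac{1+w}{1+e^{2\pi i\mu}w}.$$
Hence the curve $\tilde\gamma(\zeta)=(q(-\zeta),p(-\zeta))$, which is bounded and holomorphic on $-\Sigma$, equals $\Theta(w)\gamma(\zeta)$ on this ray.

Let $\Psi\in\mathcal I$. By Cauchy's estimates, $\Psi(E(\zeta),\tilde\gamma(\zeta))=O(w)$ on the ray. By Lemma 3.3 on $-\Sigma$, this function vanishes. Thus, on the upper ray,
$$\Psi\big(E(\zeta),\Theta(e^{2\pi i\zeta})\gamma(\zeta)\big)=0. \tag{3.6}$$

*Step 2: $w$ can be varied independently.* Define operators $U_n$ on $\mathcal A$ by
$$(U(w)\Psi)(E,x):=\Psi(E,\Theta(w)x)=\sum_{n\ge0}w^n(U_n\Psi)(E,x).$$
Suppose that $U_0\Psi=\Psi,\dots,U_{n-1}\Psi$ belong to $\mathcal I$. Dividing (3.6) by $w^n$ shows that $(U_n\Psi)(E(\zeta),\gamma(\zeta))=O(e^{-2\pi|\zeta|})$ on the upper ray. So $U_n\Psi\in\mathcal I$, by Lemma 3.3. By induction, every $U_n$ preserves $\mathcal I$.

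*Step 3: individual derivations.* We have $U'(w)=U(w)D(w)$, where
$$D(w)=\sum_l\Big(\frac{\tau_l}{1+\tau_lw}-\frac1{1+w}\Big)p_l\partial_{p_l}-\sum_l\Big(\frac{\tau_l^{-1}}{1+\tau_l^{-1}w}-\frac1{1+w}\Big)q_l\partial_{q_l}.$$
Write $D(w)=\sum w^nD_n$. Then $(n+1)U_{n+1}=D_n+\sum_{n'=1}^nU_{n'}D_{n-n'}$, so every $D_n$ preserves $\mathcal I$. Therefore
$$(D(w)\Psi)(E(\zeta),\gamma(\zeta))=0\qquad\text{for }\Psi\in\mathcal I,\ \zeta\in\Sigma\text{ and all small }w. \tag{3.7}$$

Fix $\zeta$. The numbers $p_l\partial_{p_l}\Psi$ and $q_l\partial_{q_l}\Psi$ are absolutely summable, because $d\Psi$ is a bounded functional on a weighted $\ell^1$ space. By Assumption 2.2, the points $-\tau_l^{\pm1}$, $-1$ and $1$ are all distinct. They accumulate only at $1$. So the left side of (3.7) is meromorphic in $w\in\mathbb C\setminus\{1\}$, and its residues at $-\tau_l^{\mp1}$ must vanish. It follows that each $p_l\partial_{p_l}$ and each $q_l\partial_{q_l}$ preserves $\mathcal I$.

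*Step 4: conclusion.* For $\zeta$ outside a countable set, no coordinate of $\gamma(\zeta)$ is zero. By Step 3, all partial derivatives of $\Psi(E(\zeta),\cdot)$ then vanish at $\gamma(\zeta)$. Hence this entire function vanishes at every point that differs from $\gamma(\zeta)$ in finitely many coordinates. These points are dense in $\mathcal X$. So $\Psi(E(\zeta),\cdot)=0$, and $\Psi=0$ by analyticity in $E$. $\Box$

### 3.4 Separation of the Partial Waves (Proof of Theorem 2.3)

**PROPOSITION 3.5.** *Assume the hypothesis of Theorem 2.3.*

1. *For $E\in\mathcal O$ and $t\in c_0$, the operators $M_j(E,t)$ agree at $(\theta,-\omega)$ whenever both are defined.*
2. *Let $E>m$ and $Y_j=\tilde S_j(E)J$. For finitely supported $s$, the operators $Y_j(1-sY_j)^{-1}$ agree at $(\theta,-\omega)$ whenever both are defined.*

*Proof:* We first clear the denominators in (3.5). For each target choose a finite rank operator $\mathsf F$ such that $\mathsf C_++\mathsf F$ is invertible on $\overline{\mathcal D}$, shrinking $\mathcal D$ if necessary. Then
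$$\mathsf C_+-t\mathsf C_-=(1-\mathsf T)(\mathsf C_++\mathsf F),\qquad\mathsf T=(\mathsf F+t\mathsf C_-)(\mathsf C_++\mathsf F)^{-1}.$$
The functions $\det(1-\mathsf T)$ and $\det(1-\mathsf T)(1-\mathsf T)^{-1}$ are entire on the trace class and bounded on its bounded sets [16]. So, for trace class $t$, we have $M_j=N_j/\delta_j$ with $\delta_j=\det(1-\mathsf T_j)$. Both $N_j$ and $\delta_j$ are holomorphic in $(E,t)$ and bounded on bounded sets.

Let $\varkappa_l(E)=(2ZE+2Z_1)^{\lambda_l}$ on $\mathcal D$, with the branch that equals $\zeta^{\lambda_l}(-2ik)^{\lambda_l}$ for $E>m$. For $(p,q)\in\mathcal X$ put
$$b_l=\frac{\varkappa_l\,p_l}{\Gamma(2\lambda_l)},\qquad t_l=\frac{\Gamma(-2\lambda_l)}{\Gamma(2\lambda_l)}\varkappa_l^2\,p_lq_l .$$
At $(p,q)=\gamma(\zeta)$ and $E=E(\zeta)>m$, with $\zeta=i\eta$, these are the numbers (3.4).

We have $|\Gamma(2\lambda_l)|^{-1}+|\Gamma(-2\lambda_l)|\le C/(2l)!$. For the second term this uses the reflection formula and $|\sin2\pi\lambda_l|\ge c/(l+1)$. Thus $|b_l|+|t_l|\le C^{l+1}/l!$ on bounded subsets of $\mathcal D\times\mathcal X$. The blocks of a bounded operator have kernels that grow at most polynomially in $l,l'$. It follows that
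$$\Psi(E,p,q)=\sum_{l,l'}b_lb_{l'}\,[\delta_2N_1-\delta_1N_2]_{ll'}(\theta,-\omega)$$
belongs to $\mathcal A$. By (3.5), $\Psi(E(\zeta),\gamma(\zeta))$ vanishes on an imaginary ray. Lemmata 3.3 and 3.4 give $\Psi=0$.

Let $t$ be supported in $\{0,\dots,N\}$. Choose $p_0,\dots,p_N$ non-zero and otherwise arbitrary, choose $q_0,\dots,q_N$ to produce $t$, and set the other coordinates to zero. We obtain a quadratic form in $b_0,\dots,b_N$ that vanishes identically. Since $N$ can be increased at will, this proves part 1 for $E\in\mathcal D$ and finitely supported $t$.

By analytic Fredholm theory, the subset of $\mathcal O\times\mathbb C^{N+1}$ where both $M_j$ exist is either empty or connected and dense. So the identity extends to $E\in\mathcal O$. It extends to $t\in c_0$ by truncation and norm continuity.

Part 2 follows from (3.3) when (3.2) holds. Condition (3.2) can fail for only finitely many $l$, and a small change of the corresponding $s_l$ restores it. The general case follows by continuity. $\Box$

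Theorem 2.3 follows from part 1 and (3.3) with $s=0$. $\Box$

### 3.5 The High-Momenta Limit

In this subsection $K=\emptyset$ and $h=1/k$. We identify $(\nu,\xi)\in T^*\mathbb S^2$ with the oriented line $\ell=-\xi+\mathbb R\nu$, and we write $Xf(\ell)=\int_\ell f$. For the truncated target put
$$\psi(\ell)=i\int_\ell(A\cdot\nu-A_0),\qquad F=e^\psi .$$
This is the high-momenta limit found in [1]. We need it in a stationary form; compare [3].

Let $\mathcal P$ be the algebra of operators on $L^2(\mathbb S^2)$ that are a constant plus a compactly microlocalized semiclassical pseudodifferential operator of order zero [20].

**LEMMA 3.6.** *We have $\tilde S\in\mathcal P$, with principal symbol $F$. If two targets have the same $A_0$ and $A$, then $h^{-1}(\tilde S_1-\tilde S_2)\in\mathcal P$, with principal symbol $-\frac i2F\,X(V^{(1)}-V^{(2)})$.*

Fix a pole $\theta\in\mathbb S^2$ and $\rho>0$. Let $e_\varphi\perp\theta$ be the unit vector of azimuth $\varphi$, and put
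$$\nu=\theta\cos\sigma+e_\varphi\sin\sigma,\qquad\ell(\sigma,\varphi)=(\nu,\rho\,\partial_\sigma\nu),\qquad\sigma,\varphi\in\mathbb R/2\pi\mathbb Z .$$
These are all the oriented lines at distance $\rho$ from the origin that are coplanar with $\mathbb R\theta$. The reverse of $\ell(\sigma,\varphi)$ is $\ell(\pi-\sigma,\varphi+\pi)$.

For a function $g$ on lines, write $g_\varphi(\sigma)=g(\ell(\sigma,\varphi))=\sum_n\hat g_\varphi(n)e^{in\sigma}$. Let $\mathbb E$ denote the mean over $\varphi$.

Let $z_l\in H_l$ be the normalized zonal harmonic with $z_l(\theta)>0$. We let $l\to\infty$ with $h=\rho/l$, and write $\langle T\rangle_{n,n'}=\langle z_{l+n},Tz_{l+n'}\rangle$.

**LEMMA 3.7.**

1. *If $G\in\mathcal P$ has principal symbol $g$, then $\langle G\rangle_{n,n'}\to\mathbb E\,\hat g_\varphi(n-n')$.*
2. *Let $T$ be formed by products and inverses from finitely many block matrices $(\Pi_{l+n}G\Pi_{l+n'})$, with $G\in\mathcal P$ and $n,n'$ in fixed finite sets. Let $T(\varphi)$ be the same expression in the matrices $(\hat g_\varphi(n-n'))$, and suppose that its inverses exist for every $\varphi$. Then $T$ is defined for large $l$, and $\langle T\rangle_{n,n'}\to\mathbb E\,T(\varphi)_{n,n'}$.*

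The last lemma recovers the logarithm of $F$. For $\psi\in C^1(\mathbb R/2\pi\mathbb Z)$ and $F=e^\psi$, let $T_N=(\hat F(n-n'))_{n,n'=1}^N$ and
$$\Phi_{N,\mu}(\psi)=\sum_{n=1}^\mu\sum_{n'=1}^N(T_N^{-1})_{n,n'}\,\hat F(n'-n+\mu),\qquad1\le\mu\le N .$$

**LEMMA 3.8.** *Uniformly for $\psi$ in a compact subset of $C^1$, the matrix $T_N$ is invertible for large $N$, and $\Phi_{N,\mu}(\psi)\to\mu\,\hat\psi(\mu)$ as $N\to\infty$.*

### 3.6 Fixed-Angle Scattering

**Proof of Theorem 2.5.** By Proposition 3.5 with $s=0$, the operators $\tilde S_jJ$ agree at $(\theta,-\omega)$ for every $\theta$. For $l\ne l'$, the two terms in the definition of agreement are spherical harmonics of different degrees in $\theta$. So each vanishes separately. Taking $\omega$ as the pole, we get
$$(\tilde S_1(E)-\tilde S_2(E))z_l=0\qquad\text{for all }l\text{ and all }E>m. \tag{3.8}$$

Apply Lemma 3.7 to $(\tilde S_1-\tilde S_2)^*(\tilde S_1-\tilde S_2)$. It gives $F_1=F_2$ on the oriented lines of each plane that contains $\mathbb R\omega$. On this connected set of lines, $\psi_1-\psi_2$ is continuous, takes values in $2\pi i\mathbb Z$, and vanishes for distant lines. Hence it is zero.

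Adding and subtracting the two orientations shows that $A_0^{(1)}-A_0^{(2)}$ and $A^{(1)}-A^{(2)}$ have zero integrals along all lines of the plane. By injectivity of the planar X-ray transform, $A_0^{(1)}=A_0^{(2)}$ there, and the component of $B^{(1)}-B^{(2)}$ normal to the plane vanishes. This is the first assertion.

If $B^{(1)}=B^{(2)}$, then $A^{(1)}-A^{(2)}$ is the gradient of a function that vanishes for $r\ge1$. We may therefore assume $A^{(1)}=A^{(2)}$. The same argument, applied to $h^{-1}(\tilde S_1-\tilde S_2)$, gives $X(V^{(1)}-V^{(2)})=0$ in each plane. So $V^{(1)}=V^{(2)}$.

With two non-collinear directions $\omega,\omega'$, the field $B^{(1)}-B^{(2)}$ is orthogonal to $\omega\times x$ and $\omega'\times x$. It is then parallel to $x$, first off the plane spanned by $\omega,\omega'$ and then everywhere by continuity. It is divergence free, so $r^2$ times its radial component is constant along rays. Since it has compact support, it vanishes. $\Box$

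**Proof of Corollary 2.6.** The operator $Y=(\tilde S_1-\tilde S_2)J$ preserves the span of the $z_l$. Its matrix there is symmetric, by reciprocity. Proposition 3.5 says that this matrix is also antisymmetric. So (3.8) holds, and the preceding proof applies. $\Box$

**Proof of Theorem 2.7.** Separating degrees in $\theta$ as above, Proposition 3.5 gives $[M_1-M_2]_{ll'}(\theta,-\omega)=0$ for all $\theta$ and all $\omega$ in the arc. By the choice of $x_0$, an element of $H_{l'}$ that vanishes on the arc is zero. So $M_1(E,t)=M_2(E,t)$.

By (3.3), $S_1=S_2$. Since $M$ determines the Cauchy data, these coincide for $E>m$. By Lemma 3.1 and analyticity, they coincide for all real $E$. $\Box$

### 3.7 Backscattering (Proof of Theorem 2.4)

After a change of gauge, $A^{(1)}=A^{(2)}$. Fix an arbitrary pole $\theta$ and $\rho>0$. For every operator $T$,
$$T_{ll'}(\theta,\theta)=z_l(\theta)z_{l'}(\theta)\langle z_l,Tz_{l'}\rangle .$$
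So Proposition 3.5, with $\omega=-\theta$, says that
$$\langle Y(1-sY)^{-1}\rangle_{n,n'}+\langle Y(1-sY)^{-1}\rangle_{n',n},\qquad Y=\tilde SJ, \tag{3.9}$$
is the same for both targets.

For a function $g$ on lines put $g^\sharp(\sigma)=\mathbb E[g_\varphi(\sigma)+g_\varphi(\pi-\sigma)]$. Its $n$-th Fourier coefficient is $\mathbb E[\hat g_\varphi(n)+(-1)^n\hat g_\varphi(-n)]$.

*Step 1: powers.* Take $s=wJ\sum_{l'\le N}\Pi_{l'}$ in (3.9), expand in $w$, and let $N\to\infty$. We find that
$$\langle\tilde S^d\rangle_{n,0}+(-1)^n\langle\tilde S^d\rangle_{0,n},\qquad d\ge1, \tag{3.10}$$
is the same for both targets. By Lemmata 3.6 and 3.7,
$$(F_1^d)^\sharp=(F_2^d)^\sharp,\qquad d\ge1. \tag{3.11}$$

These functions do not all vanish. Otherwise the images of $d\varphi$ under $\varphi\mapsto F_\varphi(0)$ and $\varphi\mapsto F_\varphi(\pi)$ would add up to a multiple of Lebesgue measure on the unit circle. But near a maximum of the smooth real function $\varphi\mapsto-i\psi_\varphi(0)$, an interval of length $\varepsilon$ is mapped into an arc of length $O(\varepsilon^2)$. This is incompatible with a bounded density.

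*Step 2: the logarithm.* Take $s=w\Pi$, where $\Pi=\sum_{n=1}^N\Pi_{l+n}$. With inverses taken on the range of $\Pi$,
$$\Pi Y(1-sY)^{-1}=(\Pi-w\Pi Y\Pi)^{-1}\Pi Y,\qquad Y(1-sY)^{-1}\Pi=Y\Pi(\Pi-w\Pi Y\Pi)^{-1}.$$
For large $N$, and then large $l$, the operator $\Pi\tilde S\Pi$ is invertible, by Lemmata 3.7 and 3.8. Multiply (3.9) by $-w$ and let $w\to\infty$. It follows that, for $1\le\mu\le N$,
$$\sum_{n=1}^\mu\Big[(-1)^\mu\big\langle(\Pi\tilde S\Pi)^{-1}\Pi\tilde S\big\rangle_{n,n-\mu}+\big\langle\tilde S\Pi(\Pi\tilde S\Pi)^{-1}\big\rangle_{n-\mu,n}\Big] \tag{3.12}$$
is the same for both targets.

As $l\to\infty$, (3.12) tends to
$$\mathbb E\big[(-1)^\mu\Phi_{N,\mu}(\psi_\varphi)+\Phi_{N,\mu}(\psi_\varphi(-\,\cdot))\big].$$
As $N\to\infty$, this tends to $\mu\,\mathbb E[(-1)^\mu\hat\psi_\varphi(\mu)+\hat\psi_\varphi(-\mu)]$. Therefore
$$(\psi_1-\psi_2)^\sharp\ \text{ is independent of }\sigma. \tag{3.13}$$

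*Step 3: the electric potential.* Let $f=A_0^{(1)}-A_0^{(2)}$, and let $f_\theta$ be its average over the rotations about $\mathbb R\theta$. Then $\psi_1-\psi_2=-iXf$, and
$$(Xf)^\sharp(\sigma)=2Xf_\theta(\ell(\sigma,0)).$$
Since (3.13) holds for every $\rho$, the X-ray transform of $f_\theta$ in a meridian plane is invariant under rotations of that plane. Hence $f_\theta$ is radial, and so it equals the spherical mean of $f$. But $f(r\theta)=f_\theta(r\theta)$, and $\theta$ is arbitrary. Thus $f$ is radial.

Now $Xf$ depends only on $\rho$, and (3.11) becomes
$$(e^{-idXf(\rho)}-1)\,(F_2^d)^\sharp=0 .$$
By Step 1, $Xf(\rho)\in2\pi\mathbb Q$ for every $\rho>0$. This function is continuous and vanishes for $\rho\ge1$. So it is zero, and $f=0$.

*Step 4: the scalar potential.* We now have $F_1=F_2=F$. Put $f=V^{(1)}-V^{(2)}$ and $\dot\psi=-\frac i2Xf$. By Lemma 3.6, $\tilde S_1-\tilde S_2=hG$, where $G\in\mathcal P$ has principal symbol $F\dot\psi$.

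Subtract the expressions (3.12) for the two targets and divide by $h$. By the resolvent identity, the result is a sum of expressions covered by Lemma 3.7, each containing $G$ once. Its limit as $l\to\infty$ is the derivative, in the direction $\dot\psi$, of the limit found in Step 2.

Lemma 3.8 applies to the compact set $\{\psi_\varphi+w\dot\psi_\varphi:|w|\le1\}$ and to its reflection. By Cauchy's formula, these derivatives also converge as $N\to\infty$. We conclude that $\dot\psi^\sharp$ is independent of $\sigma$. As in Step 3, $f$ is radial.

The same operation on (3.10) gives $d\,\dot\psi(\rho)\,(F^d)^\sharp=0$ for all $d\geq1$. By Step 1, $\dot\psi=0$. Hence $f=0$. $\Box$

### 3.8 Some Technicalities

**Proof of Lemma 3.6.** For the truncated target, $P(E)=-\Delta-k^2+kQ$, where
$$Q=2(1+m^2h^2)^{1/2}A_0+ih(A\cdot\nabla+\nabla\cdot A)+h(|A|^2+V-A_0^2).$$
This operator is symmetric, and its coefficients have compact support. The principal symbol of $h^2P(E)$ is the free one, so there is no trapping. The standard non-trapping estimate (see, for example, [18]) says that the outgoing inverse $R$ of $P(E)$ is $O(h)$ between cutoffs, from $L^2$ to the semiclassical space $H^1_h$.

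Let $R_0$ be the free outgoing resolvent. Then $(1+kR_0Q)^{-1}=1-kRQ$ is uniformly bounded on $H^1_h(\{r<4\})$.

For $b\in C_0^\infty(\mathbb R^3)$,
$$e^{-ik\omega\cdot x}\,kR_0\,(e^{ik\omega\cdot x}b)=\frac i2\int_0^\infty(e^{iht\Delta/2}b)(x-t\omega)\,dt .$$
For bounded $x$, large $t$ contributes $O(h^\infty)$. Expanding the exponential therefore gives a full asymptotic series, uniformly in $\omega$.

We can thus solve $u+kR_0Qu=e^{ik\omega\cdot x}$ recursively to any order, and the uniform bound controls the remainder. The result is $u\sim e^{ik\omega\cdot x}\sum h^nv_n(x,\omega)$, with smooth $v_n$ and
$$v_0=\exp\Big(-i\int_0^\infty(A_0-A\cdot\omega)(x-t\omega)\,dt\Big).$$

The amplitude is $-\frac1{4\pi}\int e^{-ik\theta\cdot x}kQu\,dx$. So, up to $O(h^\infty)$, the kernel of $\tilde S-1$ is
$$\frac1{(2\pi h)^2}\int e^{-i(\theta-\omega)\cdot x/h}\,v(x,\omega;h)\,dx,\qquad v=\omega\cdot\nabla v_0+O(h).$$
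Here $v$ is a classical amplitude with compact support in $x$.

Off the diagonal this kernel is $O(h^\infty)$. Near the diagonal write $x=-\xi+t\nu$, with $\nu=(\theta+\omega)/|\theta+\omega|$ and $\xi\perp\nu$. The phase does not depend on $t$. Integrating in $t$ gives a pseudodifferential kernel with principal symbol $\int_\ell\omega\cdot\nabla v_0=F-1$.

If only $V$ changes, then $v_0$ is unchanged and
$$v_1^{(1)}-v_1^{(2)}=-\tfrac i2\,v_0\int_0^\infty(V^{(1)}-V^{(2)})(x-t\omega)\,dt .$$
The amplitude $v$ changes by $h\,\omega\cdot\nabla(v_1^{(1)}-v_1^{(2)})+O(h^2)$. Integration along $\ell$ gives the second assertion. $\Box$

**Proof of Lemma 3.7.** In terms of the colatitude $\sigma\in(0,\pi)$, Laplace's asymptotic formula for the Legendre polynomials gives
$$z_l=\frac{\cos((l+\frac12)\sigma-\frac\pi4)}{\pi\sqrt{\sin\sigma}}+o(1)\quad\text{in }L^2(\mathbb S^2).$$
Thus $z_{l+n}$ is a sum of two WKB states, with phases $\pm\rho\sigma/h$ and fixed $L^2$ amplitudes. These amplitudes can be approximated by smooth ones that vanish near the poles. On each state, $G$ acts to leading order as multiplication by its symbol. The cross terms tend to zero by the Riemann-Lebesgue lemma. The two remaining terms give the integrals over $(0,\pi)$ and $(\pi,2\pi)$ in $\mathbb E\,\hat g_\varphi(n-n')$. This proves part 1.

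For part 2, let $\chi\in C_0^\infty(0,\infty)$ equal $1$ near $\rho$, and put
$$G_n=\frac1{2\pi}\int_0^{2\pi}e^{-int}e^{itL}\chi(hL)G\chi(hL)e^{-itL}\,dt .$$
For large $l$ we have $\Pi_{l+n}G\Pi_{l+n'}=G_{n-n'}\Pi_{l+n'}$. By Egorov's theorem, $G_n\in\mathcal P$, and its principal symbol at $\ell(\sigma,\varphi)$ is $e^{in\sigma}\hat g_\varphi(n)$.

Hence each block matrix is the restriction to $\bigoplus_nH_{l+n}$ of the matrix pseudodifferential operator $(G_{n-n'})$. Its symbol at $\ell(\sigma,\varphi)$ is $(\hat g_\varphi(n-n'))$, conjugated by $\operatorname{diag}(e^{in\sigma})$. Products have the product symbol.

For inverses, the invertibility hypothesis is understood for every choice of the pole, so that the symbol is invertible on all of $\{|\xi|=\rho\}$. This is the case in Section 3.7, where Lemma 3.8 applies to the compact family of all $\psi_\varphi$ with all poles. A parametrix near $\{|\xi|=\rho\}$ is then a left inverse, up to $O(h)$, on the finite-dimensional invariant space $\bigoplus_nH_{l+n}$. So the restriction is invertible, and its inverse equals the parametrix up to $O(h)$.

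Thus the $(n,n')$ entry of $T$ is given, up to $O(h)$, by an operator in $\mathcal P$ with symbol $e^{i(n-n')\sigma}T(\varphi)_{n,n'}$ at $\ell(\sigma,\varphi)$. Part 1 completes the proof. $\Box$

**Proof of Lemma 3.8.** The function $F$ is continuous, non-vanishing, and of winding number zero. By the finite section theorem [2, Chapter 2], the Toeplitz operator $T(F)$ is invertible, $T_N$ is invertible for large $N$, and $T_N^{-1}\to T(F)^{-1}$ strongly. The uniform bound on $T_N^{-1}$ persists under small uniform changes of $F$. This gives uniformity on compact sets.

Let $P_+$ be the projection onto the frequencies $n\ge1$, and put $F_+=\exp(P_+\psi)$. Then $F/F_+$ has only non-positive frequencies. Hence
$$T(F)^{-1}P_+\big(Fe^{i(n-\mu)\sigma}\big)=F_+^{-1}P_+\big(F_+e^{i(n-\mu)\sigma}\big).$$
The $n$-th Fourier coefficient of this function is $\sum_{n'=0}^{n-1}\widehat{F_+^{-1}}(n')\,\hat F_+(\mu-n')$. Summing over $n=1,\dots,\mu$ gives
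$$\lim_{N\to\infty}\Phi_{N,\mu}(\psi)=\sum_{n'=0}^{\mu-1}(\mu-n')\,\widehat{F_+^{-1}}(n')\,\hat F_+(\mu-n').$$
This is the $\mu$-th Fourier coefficient of $-iF_+^{-1}\partial_\sigma F_+=-i\partial_\sigma P_+\psi$, which is $\mu\hat\psi(\mu)$. $\Box$

## References

[1] M. Ballesteros, R. Weder, Aharonov-Bohm effect and high-momenta inverse scattering for the Klein-Gordon equation, arXiv:1506.01090.

[2] A. Böttcher, B. Silbermann, *Introduction to Large Truncated Toeplitz Matrices*, Springer, 1999.

[3] D. Bulger, A. Pushnitski, The spectral density of the scattering matrix of the magnetic Schrödinger operator for high energies, J. Spectr. Theory 3 (2013).

[4] J. Écalle, *Les fonctions résurgentes I*, Publ. Math. Orsay, 1981.

[5] V. Enss, R. Weder, The geometrical approach to multidimensional inverse scattering, J. Math. Phys. 36 (1995).

[6] G. Eskin, J. Ralston, The inverse backscattering problem in three dimensions, Comm. Math. Phys. 124 (1989).

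[7] L. D. Faddeev, Inverse problem of quantum scattering theory II, J. Soviet Math. 5 (1976).

[8] P. Koosis, *The Logarithmic Integral I*, Cambridge University Press, 1988.

[9] C. J. Meroño, L. Potenciano-Machado, M. Salo, The fixed angle scattering problem with a first-order perturbation, Ann. Henri Poincaré 22 (2021).

[10] F. W. J. Olver et al. (eds.), *NIST Handbook of Mathematical Functions*, Cambridge University Press, 2010.

[11] Rakesh, M. Salo, The fixed angle scattering problem and wave equation inverse problems with two measurements, Inverse Problems 36 (2020), 035005.

[12] Rakesh, M. Salo, Fixed angle inverse scattering for almost symmetric or controlled perturbations, SIAM J. Math. Anal. 52 (2020).

[13] Rakesh, G. Uhlmann, Uniqueness for the inverse backscattering problem for angularly controlled potentials, Inverse Problems 30 (2014).

[14] J.-P. Rolin, F. Sanz, R. Schäfke, Quasi-analytic solutions of analytic ordinary differential equations and o-minimal structures, Proc. London Math. Soc. 95 (2007).

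[15] M. J. Seaton, Quantum defect theory, Rep. Prog. Phys. 46 (1983).

[16] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society, 2005.

[17] P. Stefanov, Generic uniqueness for two inverse problems in potential scattering, Comm. Partial Differential Equations 17 (1992).

[18] A. Vasy, M. Zworski, Semiclassical estimates in asymptotically Euclidean scattering, Comm. Math. Phys. 212 (2000).

[19] A. Weinstein, Asymptotics of eigenvalue clusters for the Laplacian plus a potential, Duke Math. J. 44 (1977).

[20] M. Zworski, *Semiclassical Analysis*, American Mathematical Society, 2012.
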